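# Space-Optimal Sensitivity Oracles for Single-Source Mincuts under Weighted Edge Failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** What must be stored about a network in order to know its mincuts from a source after one edge loses several units of capacity? For a loss of one unit, Bhanja, Parter and Petruschka showed that $O(n)$ words suffice, and they asked about larger losses. To our knowledge, no subquadratic bound was known even for two units. For integer capacities and losses of at most $f$ units, we show:

- There is an oracle of $O(nf)$ words that returns the exact new mincut values. With polynomially bounded capacities, after a loss of $\Delta\le f$ units it reports all affected vertices in $O(n\Delta)$ time, and it answers for one destination in polylogarithmic time.
- This space is optimal for $f\le n^{1-\varepsilon}$, regardless of query time. Unbounded losses require quadratic space.

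The proof works directly with near-minimum cuts and does not use the connectivity carcass.

## 1 Introduction

Let $G=(V,E,w)$ be a connected undirected graph with $n$ vertices, a source $s$, and positive integer capacities of total $W$. A *weighted failure* $(e,\Delta)$ lowers the capacity of an edge $e$ by an integer $\Delta$, where the query guarantees $1\le\Delta\le w(e)$. This covers deleting a weighted edge, and deleting $\Delta$ parallel edges of a multigraph. Space is measured in words of $\Theta(\log W)$ bits.

For $\Delta=1$, linear space is enough. Picard and Queyranne [PQ80] handled a fixed pair. The main theorem of Bhanja, Parter and Petruschka [BPP26a] gives an $O(n)$ space oracle that reports, in $O(n)$ time, every vertex whose mincut value to $s$ decreases. The same authors later obtained $O(n)$ space for all pairs, with $O(n)$ time per pair [BPP26b].

These structures test whether $e$ crosses a minimum cut. A loss of $\Delta$ units also involves cuts that exceed the minimum by up to $\Delta-1$, and such cuts are not closed under union and intersection. The extension to weighted failures is posed as an open problem in [BPP26a]. The best bound we know of is $O(n^2)$ space, obtained by keeping a fixed-pair oracle [CH91, BB24] for every destination.

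**Space Optimal Oracle.** Our main result is the following.

**Theorem 1.1.** *For every integer $f\ge1$ there is a deterministic $O(nf)$ space data structure that supports the following queries for any weighted failure $(e,\Delta)$ with $\Delta\le f$.*

1. ***(All-Destinations)** Report all vertices whose mincut value to $s$ decreases, with their new values, in $O(\Delta(n+\log^{O(1)}W))$ time.*
2. ***(One-Destination)** Given $t$, report the new $s,t$-mincut value in $O(\log W\cdot\log\log W\cdot\log 2\Delta)$ time.*

For $W=n^{O(1)}$, the case $f=1$ of item 1 is the main theorem of [BPP26a], and the same bounds now hold for every constant $f$. Item 2 needs no extra space, whereas the logarithmic-time oracle of [BPP26a] for $\Delta=1$ uses $O(n^{1.5})$ words.

**A Matching Lower Bound.** The factor $f$ is necessary.

**Theorem 1.2.** *Let $n\ge4$, $N=\lfloor (n-2)/2\rfloor$ and $h=\lceil f/2\rceil$. Suppose a data structure decides, given $t$ and a weighted failure with $\Delta\le f$, whether the $s,t$-mincut value decreases. Then it needs $N\log_2\binom{N+h-1}{h}$ bits on some graph with $W=O(n^3f)$.*

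For fixed $\varepsilon>0$, this is $\Omega(nf)$ words when $f\le n^{1-\varepsilon}$ and $\Omega(n^2)$ words when $f\ge n^{1+\varepsilon}$. So in both ranges the optimal space is $\Theta(n\min\{f,n\})$ words. For the remaining $f$, the bound is $\Omega(n\min\{f,n\})$ bits, which leaves a gap of at most $O(\log n)$.

**Related Works.** Edge insertions are treated in [BGK22, BKP26], and weighted failures for one Steiner mincut in [Bha24]. Two unit failures on *different* vertex pairs need $\Omega(n^2)$ bits even for a fixed pair [Bha25]. Theorem 1.1 shows that parallel failures avoid this barrier.

Several of our tools have earlier sources. Bounding the width of a family of mincuts by a three-set inequality appears in [DV00, BGK22, BPP26a]. Our parents and level sets are near-minimum analogues of the farthest mincut DAG of [BGK22] and the representative cuts of [BPP26a]. Describing a cut by a few tree edges follows Karger [Kar00], and our nested hitting sets are in the style of [TZ05].

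**Future Directions.** Our result is for a single source. We do not know whether $O(nf)$ space suffices for all pairs when $f\ge2$, or whether item 1 can be made output-sensitive.

## 2 Preliminaries

Write $w(A,B)$ for the total capacity between disjoint sets $A,B$, and let $c(A)=w(A,V\setminus A)$. A *cut* is a subset of $V\setminus\{s\}$, and its *sides* are the set and its complement. Let $g(U)$ be the least capacity of a cut containing $U$. We write $g(t)$, $g(x,t)$ and so on, so that $g(t)$ is the $s,t$-mincut value.

Let $C(t;u,v)$ be the least capacity of a cut containing $t$ and exactly one of $u,v$. After the failure $(\{u,v\},\Delta)$, the $s,t$-mincut value is
$$\min\{g(t),\ C(t;u,v)-\Delta\}.\tag{1}$$

We use three standard relations, each checked edge by edge. For the last, see [Lov93, Problem 6.48].
$$c(A)+c(B)\ge c(A\cap B)+c(A\cup B),\tag{2}$$
$$c(A)+c(B)=c(A\setminus B)+c(B\setminus A)+2w(A\cap B,\,V\setminus(A\cup B)),\tag{3}$$
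$$c(A)+c(B)+c(X)\ge c(A\setminus(B\cup X))+c(B\setminus(A\cup X))+c(X\setminus(A\cup B))+c(A\cap B\cap X).\tag{4}$$

A cut $X$ is *$a$-near for $t$* if $t\in X$ and $c(X)<g(t)+a$. A family of cuts $X_t\ni t$ is *hereditary* if $t'\in X_t$ implies $X_{t'}\subseteq X_t$ for all its indices $t,t'$.

**Lemma 2.1 (Uncrossing).**

*(a) Let $A$ be $a$-near for $t$ and let $X$ be $b$-near for $\tau$. If $t\in X$, then $A\cap X$ is $(a+b)$-near for $t$. If $t\notin X$ and $\tau\notin A$, then $A\setminus X$ is $(a+b)$-near for $t$.*

*(b) Let $Z$ be a least-capacity cut containing $U\cup\{t'\}$, and let $X$ be a cut containing $t$. Then $c(X\cap Z)-g(U\cup\{t'\})\le c(X)-g(U\cup\{t\})$.*

*(c) Fix $U,U'$. Among the least-capacity cuts that contain $U\cup\{t\}$ and avoid $U'$, if there are any, there is a unique smallest one $X_t$. These cuts form a hereditary family.*

*Proof.* For (a), use (2) with $c(A\cup X)\ge g(\tau)$, or (3) with $c(X\setminus A)\ge g(\tau)$. For (b), use (2) with $c(X\cup Z)\ge g(U\cup\{t\})$. In (c), uniqueness follows from (2). If $t'\in X_t$, then $X_t\cup X_{t'}$ is feasible for $t$, so by (2) the cut $X_t\cap X_{t'}$ is optimal for $t'$. ∎

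We write $Z_t(x)$ for the cut $X_t$ with $U=\{x\}$ and $U'=\emptyset$. Its capacity is $g(x,t)$.

**Lemma 2.2 (Three cuts).** *Let $A$ be $a$-near for $t$ and $B$ be $b$-near for $t'$, with $t\notin B$ and $t'\notin A$. Let $X$ be $d$-near for $\tau$, and let $x\in A\cap B$ satisfy $g(x)\ge a+b+d$.*

- ***(Star)** If $t,t'\notin X$ and $\tau\notin A\cup B$, then $x\notin X$.*
- ***(Triangle)** If $t,t'\in X$, then $x\in X$.*

*Proof.* Suppose the conclusion fails. Apply (4) to $A,B,X$ for Star, and to $A,B,V\setminus X$ for Triangle. In the second case the third term on the right equals $c(A\cup B\cup X)$. In both cases the four terms are at least $g(t)$, $g(t')$, $g(\tau)$ and $g(x)$. Hence $a+b+d>g(x)$, a contradiction. ∎

**Corollary 2.3.** *Consider a hereditary family in which each $X_t$ is $a$-near for $t$, and all members contain a vertex $x$ with $g(x)\ge3a$. It has at most two minimal members and at most two maximal members.*

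*Proof.* Among three pairwise non-nested members, none contains the index of another. This contradicts Star. ∎

### 2.1 Essentials of Splitting-Off and Thin Trees

Lovász [Lov76] proved that any vertex of an Eulerian multigraph can be split off completely while preserving all edge-connectivities between the other vertices. Splitting off never increases a cut. Doubling all capacities and splitting off the vertices outside $S$ gives the following.

**Lemma 2.4.** *Let $\mu$ be a positive integer and $|S|\ge2$. If every set that splits $S$ has capacity at least $\mu$, then there is a $2\mu$-edge-connected multigraph on $S$ in which at most $2c(X)$ edges leave $X\cap S$, for every $X\subseteq V$.*

**Theorem 2.5 ([NW61, Tut61]).** *A $2\mu$-edge-connected multigraph has $\mu$ edge-disjoint spanning trees.*

**Theorem 2.6 (Klein, Olver and Yeoh [KOY26, Theorem 1.1]).** *A $k$-edge-connected multigraph has a spanning tree with at most $88$ edges in every cut of fewer than $\frac{41}{40}k$ edges.*

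A vertex set crossed by $O(1)$ edges of a tree is a union of $O(1)$ intervals in a preorder of that tree. It can therefore be stored in $O(1)$ words, with constant-time membership tests.

## 3 Technical Overview

It suffices to build an $O(nf)$ space oracle for failures with $f/2<\Delta\le f$, with query times expressed in $f$. Theorem 1.1 follows by keeping one such oracle for each power of two below twice the original bound. We fix $f$ accordingly.

Call $x\ne s$ *heavy* if $g(x)\ge\Lambda:=2000f$, and *light* otherwise. Lemma 2.2 applies at heavy vertices even after several uncrossings. The main case is when $u,v,t$ are all heavy. If $g(u,t)\ne g(v,t)$, then $C(t;u,v)$ is the smaller of the two. So we have two tasks:

- **(Q1)** Given $x,t$, find $g(x,t)$ if it is less than $g(t)+f$.
- **(Q2)** When $g(u,t)=g(v,t)<g(t)+f$, find $\min\{f,\ C(t;u,v)-g(u,t)\}$.

We divide the heavy vertices into $O(\log W)$ scales according to $g$. Within one scale, Theorem 2.6 describes a near-minimum cut in $O(1)$ words. The key step is to do this across scales. For a fixed $x$, the destinations that matter in (Q1) get two colors per scale, and every near-minimum cut respects the colors in all but two scales. A cut then costs $O(1)$ *bits* per ordinary scale, and $O(1)$ words in total.

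For (Q1), each vertex stores $O(f)$ such cuts, which express its values through those of at most four vertices in higher scales. For (Q2), each threshold defines an equivalence relation at each destination. A constant number of pointers per vertex and threshold lead to a canonical member of each class, for all destinations at once. Finally, only $O(n)$ edges can have an effect that involves a light vertex, and each receives $O(f)$ words of its own.

**Organization.** Sections 4 and 5 develop the tools. Sections 6 and 7 solve (Q1) and (Q2). Section 8 treats light vertices and proves Theorem 1.1. Appendix A proves Theorem 1.2.

## 4 Scale Tools

Let $\rho=1.01$. We use two sequences of thresholds, both starting at $\lambda_0=\Lambda$. For $j\ge1$, the first has $\lambda_j=\Lambda\rho^{2j}$ and the second has $\lambda_j=\Lambda\rho^{2j-1}$. For a given sequence, *scale $j$* is
$$K_j=\{x:\lambda_j\le g(x)<\lambda_{j+1}\},$$
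and $t\in K_j$ is a *terminal* if $g(t)+10f\le\lambda_{j+1}$.

Consecutive numbers $\Lambda\rho^i$ differ by at least $20f$, so every heavy vertex is a terminal for at least one sequence. We build everything for both sequences, and now fix one. There are at most $J=O(\log W)$ scales.

Unless another vertex is named, "$a$-near" means $a$-near for a terminal. If $a\le10f$ and that terminal is in $K_j$, we say that the cut *has scale $j$*. Its capacity is below $\lambda_{j+1}$, so **it contains no vertex of a higher scale**.

**Lemma 4.1.** *Each $K_j$ has a linear order in which every cut of capacity below $\lambda_{j+1}$ meets $K_j$ in $O(1)$ intervals.*

*Proof.* Apply Lemma 2.4 to $K_j\cup\{s\}$ with $\mu=\lceil\lambda_j\rceil$. Since $\rho^2<41/40$, a preorder of the tree from Theorem 2.6 works. ∎

We store these orders and all values $g(x)$, in $O(n)$ words.

**Lemma 4.2.** *For a terminal $t\in K_j$ and $1\le k\le f$, the set $U_k(t)=\{p\in K_j:g(p,t)<g(t)+k\}$ is a union of $O(1)$ intervals.*

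*Proof.* It is the part of $K_j$ covered by the $k$-near cuts for $t$. Take a minimal subfamily covering it. If there were three members, each would contain $t$ and a vertex of $K_j$ missed by the other two. Then (4) would give $3\lambda_{j+1}>4\lambda_j$, which is false. Now apply Lemma 4.1. ∎

For a heavy $x$, let $R(x)$ be the set of terminals $t$ with $g(x,t)<g(t)+f$, and let $R_j(x)=R(x)\cap K_j$. For $t\in R(x)$, the cut $Z_t(x)$ is $f$-near for $t$. Hence the scale of $t$ is at least that of $x$, and $t\in R(p)$ for every heavy $p\in Z_t(x)$.

A cut is *$k$-cheap for $(x,t)$* if it contains $t$ and has capacity below $g(x,t)+k$. It need not contain $x$. For $t\in R(x)$, such a cut is $(k+f)$-near for $t$.

**Lemma 4.3 (Level sets).** *Let $x$ be heavy, $y\ne s$ and $1\le k\le f$. Each of the sets*
$$A_k(x,y)=\{t\in R(x):g(x,y,t)\ge g(x,t)+k\},$$
$$B_k(x,y)=\{t\in R(x):\text{some $k$-cheap cut for $(x,t)$ contains $x$ and avoids $y$}\}$$
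*is the intersection of $R(x)$ with a union of at most two $2f$-near cuts.*

*Proof.* Let $t\in A_k(x,y)$ and $t'\in Z_t(x)\cap R(x)$. Applying (2) to $Z_t(x)$ and a least-capacity cut containing $x,y,t'$ gives
$$g(x,y,t')-g(x,t')\ge g(x,y,t)-g(x,t).$$
So $t'\in A_k(x,y)$. Take the maximal cuts among $\{Z_t(x):t\in A_k(x,y)\}$. By Corollary 2.3 there are at most two.

For $t\in B_k(x,y)$, take $X_t$ from Lemma 2.1(c) with $U=\{x\}$ and $U'=\{y\}$. It is $2f$-near. By Lemma 2.1(b), every $t'\in X_t\cap R(x)$ is in $B_k(x,y)$, as witnessed by $X_t\cap Z_{t'}(x)$. Again take the maximal members. ∎

For $t,t'\in R(x)$ and $k\ge1$, write $t'\preceq_{x,k}t$ if every $k$-cheap cut for $(x,t)$ that contains $x$ also contains $t'$.

**Lemma 4.4.** *This relation is a preorder, and $t'\preceq_{x,k}t$ implies $Z_{t'}(x)\subseteq Z_t(x)$. If $6(k+f)\le g(x)$, then among any three terminals of $R(x)$, two are comparable.*

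*Proof.* Let $t''\preceq t'\preceq t$, and let $X\ni x$ be $k$-cheap for $(x,t)$. Then $t'\in X$, so $X\cap Z_{t'}(x)$ is $k$-cheap for $(x,t')$ by Lemma 2.1(b). Hence $t''\in X$. The containment holds because $Z_t(x)$ is $k$-cheap.

Given three pairwise incomparable terminals, intersect for each one the two cuts that exclude the other two. This gives three $2(k+f)$-near cuts containing $x$ that contradict Star. ∎

## 5 The Coloring Framework

**Definition 5.1.** Let $x$ be heavy. A $2f$-near cut is *regular for $(x,j)$* if its scale exceeds $j$ and it separates $x$ from some terminal of $R(x)$ of scale below $j$. Two terminals of $R_j(x)$ have the same *$x$-color* if no cut regular for $(x,j)$ separates them.

In the scale of $x$ itself there are no regular cuts, so there is only one color.

**Lemma 5.2.** *Let $X$ be regular for $(x,j)$ and let $t\in R_j(x)$. Some $4f$-near cut $A$ for $t$ contains $x$ and has all of $A\cap K_j$ on $t$'s side of $X$. Consequently, $R_j(x)$ has at most two $x$-colors.*

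*Proof.* Let $Y$ be the part of $Z_t(x)$ on $t$'s side of $X$. The terminal of $X$ has a higher scale, so $Y$ is $3f$-near for $t$ by Lemma 2.1(a). If $x\in Y$, take $A=Y$.

Otherwise, let $t_0\in R(x)$ be a terminal of lower scale that $X$ separates from $x$. Then $t,t_0$ are on one side of $X$ and $x$ is on the other. We have $t\notin Z_{t_0}(x)$ by scale. If also $t_0\notin Z_t(x)$, Lemma 2.2 would put $x$ on the side of $t,t_0$. Thus $t_0\in Y$. By (2), $A=Y\cup Z_{t_0}(x)$ is $4f$-near for $t$, and $A\cap K_j=Y\cap K_j$.

If three terminals had distinct colors, intersecting two such cuts for each would give three $8f$-near cuts that contradict Star. ∎

A *code* is an $O(1)$-word description of a Boolean function of a terminal and a color, which can be evaluated in constant time. It accesses the terminal only through its scale and through comparisons of its position with $O(1)$ stored positions, called *breakpoints*. A table of $O(1)$ bits per scale fits in a code, since $J=O(\log W)$.

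**Lemma 5.3 (Encoding a cut).** *For every heavy $x$ and every $2f$-near cut $X$, some code decides whether $t\in X$, given $t\in R(x)$ and its $x$-color.*

We call it the *$x$-code* of $X$.

*Proof.* Let $h$ be the scale of $X$. Let $i$ be the lowest scale in which $X$ separates a terminal of $R(x)$ from $x$, with $i=\infty$ if there is none. Consider the terminals of $R_j(x)$.

- If $j>h$, they are all outside $X$.
- If $j=h$, store the intervals of $X\cap K_h$.
- If $j<\min\{i,h\}$, they are all on $x$'s side.
- If $i<j<h$, then $X$ is regular for $(x,j)$. Store the side of each color.
- If $j=i<h$, then for each $t\in R_j(x)$ on $x$'s side, take the part of $Z_t(x)$ on that side. These are $3f$-near cuts containing $x$, and they form a hereditary family. Store the intervals of its at most two maximal members, which identify the terminals on $x$'s side. ∎

**Lemma 5.4 (Transferring colors).** *For heavy $p$ and $x$, some code returns the $x$-color of $t$ from its $p$-color, for every $t\in R(x)$ with $p\in Z_t(x)$.*

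*Proof.* Let $T\subseteq R(p)$ be the set of these terminals, and let $i$ be the lowest scale in which $T$ has two $x$-colors. Below $i$, or everywhere if there is no such scale, one bit per scale suffices. For scale $i$, store the $p$-code of a regular cut that separates the two colors.

For $j>i$, we show that every cut $X$ regular for $(x,j)$ is regular for $(p,j)$. Then equal $p$-colors imply equal $x$-colors, and two bits per scale suffice.

Choose $t,t'\in T\cap K_i$ with different $x$-colors. Lemma 5.2 gives $4f$-near cuts $A$ for $t$ and $A'$ for $t'$ that contain $x$, with $t'\notin A$ and $t\notin A'$. If $X$ separates $p$ from $t$ or from $t'$, it is regular for $(p,j)$. So assume that $p,t,t'$ are on one side of $X$. By Lemma 2.2, $x$ is on that side too.

Let $t_0\in R(x)$ be a terminal of scale below $j$ on the other side. The parts of $A$ and $A'$ on $x$'s side are $6f$-near, contain $x$ and avoid $t_0$. By Star, $Z_{t_0}(x)$ contains $t$ or $t'$. It therefore contains $Z_t(x)$ or $Z_{t'}(x)$, and hence $p$. So $t_0\in R(p)$, and $X$ separates $p$ from $t_0$. ∎

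## 6 Cuts Containing an Endpoint

This section solves (Q1).

**Lemma 6.1.** *There is an $O(nf)$ space structure that, given a heavy $x$ and a terminal $t$, decides whether $t\in R(x)$, and if so returns $g(x,t)$ and the $x$-color of $t$. It takes $O(\log W\log\log W\log2f)$ time for one terminal, and $O(f(n+\log^{O(1)}W))$ time for all terminals.*

### 6.1 Construction

Each terminal $t$ stores $U_1(t),\dots,U_f(t)$ from Lemma 4.2. Binary search in these sets answers the query when $x$ is in the scale of $t$.

Let $x\in K_i$ and $h>i$. The cuts $Z_t(x)$, for $t\in R(x)$ of scale at least $h$, have at most two minimal members. Choose a defining terminal for each, and call these the *$h$-parents* of $x$. Every cut in the family contains an $h$-parent. Let $D_i=\lfloor\lambda_i/(12f)\rfloor$. The *parents* of $x$ are its $(i+1)$-parents and its $(i+D_i)$-parents.

For each parent $p$, we store the $p$-codes of the cuts describing $A_1(p,x),\dots,A_f(p,x)$ and $B_1(x,p)$. We also store the code that transfers $p$-colors to $x$-colors. This is $O(f)$ words per vertex.

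A *route for $(x,j)$* is a sequence $x=x_0,x_1,\dots,x_r$ with $x_r\in K_j$, in which each vertex is a parent of the previous one. Scales increase along it, so $r\le J$. It is *valid for $t$* if $x_{\ell+1}\in Z_t(x_\ell)$ for all $\ell<r$.

**Lemma 6.2.** *With $O(1)$ further words per vertex, we can list $O(\log J)$ routes for any $(x,j)$ in $O(J\log J)$ time, so that every $t\in R_j(x)$ has a valid route in the list.*

*Proof.* Let $x\in K_i$. If $i\ge j$ the claim is trivial. Suppose first that $i<j\le i+D_i$, and put $k=f(j-i)$. Then $6(k+f)\le12fD_i\le g(x)$. By Lemma 4.4 we can choose at most two *leaders* in $R_j(x)$ such that each $t\in R_j(x)$ has a leader $t^*\preceq_{x,k}t$.

For each leader $t^*$, choose an $(i+1)$-parent $p\in Z_{t^*}(x)$. Its scale $i'$ satisfies $i<i'\le j$. If $i'<j$, then $j\le i'+D_{i'}$, so $(p,j)$ has leaders for the parameter $k'=f(j-i')$. Choose one that is $\preceq_{p,k'}t^*$. We store only the indices of these choices, which take $O(1)$ bits per pair $(x,j)$. Following them gives one route per leader.

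We claim that the route of $t^*$ is valid for every $t\in R_j(x)$ with $t^*\preceq_{x,k}t$. First, $p\in Z_{t^*}(x)\subseteq Z_t(x)$. By induction and transitivity, it remains to show $t^*\preceq_{p,k'}t$ when $i'<j$. Let $X\ni p$ be $k'$-cheap for $(p,t)$. Since $Z_p(x)$ is $f$-near for $p$, inequality (2) gives
$$c(X\cup Z_p(x))<c(X)+f<g(p,t)+k'+f\le g(x,t)+k.$$
So $t^*\in X\cup Z_p(x)$. The cut $Z_p(x)$ has scale $i'<j$, so $t^*\in X$, as claimed.

If $j>i+D_i$, recurse on the at most two $(i+D_i)$-parents of $x$. Since $D_i$ grows exponentially in $i$, we have $i+D_i\ge i^2$ for all $i$ above an absolute constant. The recursion thus has depth at most $\log_2\log_2J+O(1)$, and it produces $O(\log J)$ routes. ∎

### 6.2 Query Algorithm

Given $t\in K_j$, we evaluate each listed route backwards, starting from the table of $t$. The route fails at once if $t\notin R(x_r)$. Suppose we know that $t\in R(p)$, and we know $g(p,t)$ and the $p$-color of $t$. We pass to the preceding vertex $y$ as follows.

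1. Find $g(p,y,t)$ by binary search in the sets $A_k(p,y)$. Fail if $t\in A_f(p,y)$.
2. Fail if $g(p,y,t)\ge g(t)+f$.
3. Fail if $t$ lies in one of the cuts describing $B_1(y,p)$.
4. Return $g(p,y,t)$ as $g(y,t)$, and transfer the color.

We return the result of any successful route. If there is none, we report $t\notin R(x)$.

### 6.3 Correctness

Passing Step 2 shows $t\in R(y)$. Since capacities are integers, passing Step 3 then shows $p\in Z_t(y)$. So the value and the color in Step 4 are correct. Conversely, a valid route never fails when $t\in R(x)$. One terminal costs $O(J\log J\log2f)$ time.

To process all terminals of $K_j$, cut its order into blocks at the $O(fJ\log J)$ breakpoints used by the routes. Evaluate every route once per block, omitting the initial table test and Step 2. The route either fails on the whole block, or yields a color and a total increment $d$. In the second case it succeeds at $t$ exactly when $g(x_r,t)+d<g(t)+f$, because increments are nonnegative.

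For each $t$ and $k$, we find the least $d$ among the surviving routes that end in $U_k(t)$. The minimum of $k-1+d$ over $k$, if it is below $f$, equals $g(x,t)-g(t)$ and identifies a successful route. Otherwise $t\notin R(x)$.

Each pair $(t,k)$ takes constant time. Indeed, $U_k(t)$ consists of $O(1)$ intervals. We can precompute the rank of each position among the route ends, and a table of range minima of $d$ for each block. The time for scale $j$ is $O(f(|K_j|+\log^{O(1)}W))$, which proves Lemma 6.1.

## 7 Cuts Separating the Endpoints

This section solves (Q2). Let $1\le k\le f$. Heavy vertices $x,y$ are *$k$-tied at $t$* if $t\in R(x)$ and no $k$-cheap cut for $(x,t)$ separates them.

In that case $y\in Z_t(x)$, so $g(y,t)\le g(x,t)$. Then $Z_t(y)$ is $k$-cheap and must contain $x$, so $g(x,t)=g(y,t)$. Being $k$-tied at $t$ is therefore an equivalence relation on $\{x:t\in R(x)\}$. We call its classes *tie classes*.

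**Lemma 7.1.** *Each tie class has a representative, and there is an $O(nf)$ space structure that finds it. Given $x$, $k$, $t\in R(x)$ and the $x$-color of $t$, it returns the representative of the class of $x$ in $O(\log W)$ time. Given $x$, $k$ and all of $R(x)$ with its colors, it does so for all $t\in R(x)$ in $O(n+\log^{O(1)}W)$ time.*

The structure rests on the following lemma.

**Lemma 7.2 (Partners).** *Fix a heavy $x$, an integer $1\le k\le f$, and any set $S$ of heavy vertices. There is $P\subseteq S$ with $|P|\le20$ such that, at every terminal where $x$ is $k$-tied to a vertex of $S$, it is $k$-tied to a vertex of $P$.*

*Proof.* Say that $y$ *covers* $t$ if $x,y$ are $k$-tied at $t$, and let $T$ be the set of terminals covered by $S$. We omit $x$ and $k$ from "cheap" and from $\preceq$. Cheap cuts are $2f$-near.

*Step 1: five vertices of $S$ cover any set $Q\subseteq T$ of $\preceq$-equivalent terminals.* All $t\in Q$ have the same $Z_t(x)$, so the same capacity bound defines cheapness for all of them. A cheap cut that contains $x$ and meets $Q$ contains all of $Q$. It therefore contains every $y$ that covers some terminal of $Q$. For such a $y$, call a cheap cut that contains $y$ and avoids $x$ a *$y$-cut*. Then $y$ fails to cover $t\in Q$ exactly when $t$ lies in a $y$-cut.

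Choose $y_0\in S$ covering a terminal of $Q$. By Star, a minimal family of $y_0$-cuts containing all the terminals of $Q$ that $y_0$ fails to cover has at most two members. Let $Y$ be one of them. It suffices to cover $Q'=Q\cap Y$ by two vertices.

Let $y\in S$ cover a terminal of $Q'$. Then $y\notin Y$. By Triangle, the $y$-cuts meet $Q'$ in nested sets. So the terminals of $Q'$ that $y$ fails to cover, if any, are those in a single $y$-cut.

Suppose a minimal cover of $Q'$ had three members $y_1,y_2,y_3$. Let $t_a\in Q'$ be covered only by $y_a$, and let $Y_a$ be the single $y_a$-cut just described. Then $t_a\in Y_b$ exactly when $a\ne b$. Apply Triangle to $Y_2$ and $Y_1$, with terminals $t_1,t_2$ and common vertex $t_3$. It gives $t_3\in Y_3$, a contradiction.

*Step 2: two rounds suffice.* By Lemma 4.4, $T$ has at most two minimal equivalence classes. Cover them by a set $P_1$ of at most ten vertices. Let $T'\subseteq T$ be the terminals still uncovered, and cover the minimal classes of $T'$ by a set $P_2$ of at most ten vertices.

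Suppose $t_3\in T$ is uncovered by $P_1\cup P_2$. Choose $t_2\preceq t_3$ in a minimal class of $T'$, and $t_1\preceq t_2$ in a minimal class of $T$. Both relations are strict. Take $y_1\in P_1$ covering $t_1$ and $y_2\in P_2$ covering $t_2$. Then $y_a$ does not cover $t_b$ for $a<b$.

Intersecting with $Z_{t_a}(x)$ and using Lemma 2.1(b) shows:
$$\text{a cheap cut for $t_b$ that contains $t_a$ does not separate $x$ from $y_a$.}\tag{5}$$
For $a<b$, let $Y_{ab}$ be a cheap cut for $t_b$ that separates $x$ from $y_a$. By (5) it avoids $t_a$. Since $t_a\preceq t_b$, it avoids $x$, and so it contains $y_a$.

By strictness, some cheap cut $A_2$ for $t_2$ contains $x$ and avoids $t_3$. It contains $y_2$ and $t_1$, and by (5) also $y_1$. Likewise, intersecting two cheap cuts for $t_1$ gives a $4f$-near cut $A_1$ for $t_1$ that contains $x,y_1$ and avoids $t_2,t_3$.

The cuts $A_1$, $Y_{12}\cap A_2$ and $Y_{13}$ are $4f$-near for $t_1$, $t_2$ and $t_3$ respectively, and all contain $y_1$. The first avoids $t_2,t_3$, the second avoids $t_1,t_3$, and the third avoids $t_1$. So Star forces $t_2\in Y_{13}$, and then (5) gives $y_2\notin Y_{13}$. But $Y_{13}$ contains $t_2$ and $t_3$, so Triangle applied to $A_2$ and $Y_{23}$ gives $y_2\in Y_{13}$. This is a contradiction. ∎

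### 7.1 Construction

Over all $t$ and $k$ there are at most $n^2f$ tie classes. Put $r=\lceil4\ln(n^2f)\rceil+4=O(\log W)$, and let $V_0$ be the set of heavy vertices. Choose $V_{i+1}\subseteq V_i$, of size at most $|V_i|/2$, to meet every class that has at least $r$ members in $V_i$. The greedy hitting set has this size, since each chosen vertex meets at least an $r/|V_i|$ fraction of the remaining classes.

The *tier* of $x$ is the largest $i$ with $x\in V_i$. Number the vertices arbitrarily. The representative of a class is the highest-numbered member in its highest tier. That tier contains fewer than $r$ members of the class.

For each $k$ and each $x$ of tier $i$, apply Lemma 7.2 twice. The set $S=V_{i+1}$ gives the *upward partners* of $x$. The set of higher-numbered vertices of $V_i$ gives its *sideways partners*. For each partner $y$, store the $x$-codes of the cuts describing $B_k(x,y)$ and $B_k(y,x)$, and the code that transfers $x$-colors to $y$-colors. The total is $O(nf)$ words.

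### 7.2 Query Algorithm

From the current vertex, move to a tied upward partner if there is one, and otherwise to a tied sideways partner. Transfer the color at each move. When neither move is possible, return the current vertex.

### 7.3 Correctness

If $t\in R(x)\setminus B_k(x,y)$, then $y\in Z_t(x)$ and $t\in R(y)$, so the stored cuts also decide membership in $B_k(y,x)$. The vertices are tied exactly when $t$ is in neither set. In that case $x\in Z_t(y)$, so Lemma 5.4 applies. Each move thus takes constant time. By Lemma 7.2, the walk reaches the highest tier of its class in $O(\log n)$ upward moves, and then the representative in fewer than $r$ sideways moves.

For the second time bound, fix $x$ and $k$. We count the distinct vertices visited over all $t\in R(x)$. Upward moves reach at most $21^i$ vertices of tier at most $i$, and at most $n/2^i$ vertices have a higher tier. With $i=\lfloor\log_{42}n\rfloor$, these total $O(n^{0.82})$.

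Every other visited vertex lies in a set $F\cap V_i$ of size below $r$, where $F$ is a $k$-tie class of $x$. For fixed $i$, take a minimal subfamily of these sets with the same union. Choose from each member a vertex that lies in no other, and let $S$ consist of these vertices. Lemma 7.2 for this $S$ shows that the subfamily has at most $20$ members. So these sets contribute $O(r\log n)$ vertices in all.

Now process the terminals of each scale and color in their linear order. Repeat the walk only after passing a breakpoint of a code inspected by the previous walk, since until then its result is unchanged. Each visited vertex has $O(1)$ breakpoints for this $k$. So there are $O(n^{0.82}+\log^2W)$ walks of $O(\log W)$ time each. The total is $O(n+\log^{O(1)}W)$, which proves Lemma 7.1.

## 8 Weak Edges and the Proof of Theorem 1.1

Call an edge *weak* if it crosses a cut of capacity below $2\Lambda$. Every weak edge crosses such a cut among the $n-1$ cuts of a Gomory–Hu tree [GH61]. The weak edges therefore have total capacity $O(nf)$. Since $\Delta>f/2$, only $O(n)$ of them can be queried. We keep these in a sorted list and give each $O(f)$ words.

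Fix such an edge $e$ and an ordering $(u,v)$ of its endpoints with $u\ne s$. Let $X_t$ be the cut of Lemma 2.1(c) for $U=\{u\}$ and $U'=\{v\}$. Put $M(t)=c(X_t)$, with $M(v)=\infty$. Then $C(t;u,v)$ is the minimum of $M(t)$ over the orderings. Call $t$ *active* if $M(t)<g(t)+\min\{f,w(e)\}$.

By (1), it suffices to compute an upper bound on $M(t)$, possibly infinite, that is exact when $t$ is active.

**Lemma 8.1.** *The cuts $X_t$ of active vertices form a chain, and their capacities do not decrease along it.*

*Proof.* If $X_t$ and $X_{t'}$ are not nested, then $t\notin X_{t'}$ and $t'\notin X_t$. Then (3) gives $M(t)+M(t')\ge g(t)+g(t')+2w(e)$, a contradiction. If $X_t\subseteq X_{t'}$, then $X_{t'}$ is feasible for $t$, so $M(t)\le M(t')$. ∎

### 8.1 Heavy Destinations

If there are active terminals, let $p$ be one with the smallest cut. Every active terminal $t$ has $p\in X_t$, and hence $t\in R(p)$. For $0\le k<f$, let $X^k$ be the largest $X_t$ over active terminals with $M(t)\le g(p,u,t)+k$, or the empty set if there is none. These cuts increase with $k$. We store their $p$-codes, and those of the cuts describing $A_1(p,u),\dots,A_f(p,u)$.

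Given a terminal $t$, use Lemma 6.1 for $(p,t)$. Then compute, by two binary searches,
$$g(p,u,t)+\min\{k:t\in X^k\}.$$
Return $\infty$ if $t\notin R(p)$, if $t\in A_f(p,u)$, or if no such $k$ exists.

This is an upper bound on $M(t)$. Indeed, if $t\in X^k$, intersect $X^k$ with a least-capacity cut containing $p,u,t$. The result contains $u,t$, avoids $v$, and has capacity at most $g(p,u,t)+k$ by Lemma 2.1(b). If $t$ is active, then $t\notin A_f(p,u)$, and $t\in X^k$ for $k=M(t)-g(p,u,t)<f$. So the bound is exact.

### 8.2 Light Destinations

For each power of two $\mu<\Lambda$, let $S_\mu=\{s\}\cup\{t:g(t)\ge\mu\}$, and cap all capacities at $\mu$. Every set that splits $S_\mu$ still has capacity at least $\mu$. Lemma 2.4 and Theorem 2.5 give $\mu$ edge-disjoint spanning trees on $S_\mu$. We store their preorders, shared by all weak edges, in $O(\sum_\mu n\mu)=O(nf)$ words.

Among the cuts $X_t$ of active light vertices, keep the largest one of each capacity $\theta$. There are $O(f)$ of these, since $\theta<\Lambda+f$. For such a cut choose $\mu$ with $\mu\le\theta-w(e)+1<2\mu$. Activity gives $\mu\le g(t)<\Lambda$. The capped capacity of the cut is at most $\theta-w(e)+\mu<3\mu$. Hence one of the $\mu$ trees crosses it fewer than six times, and we store its intersection with $S_\mu$ in $O(1)$ words.

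Given a light $t$, consider the stored cuts with $\theta-w(e)<g(t)$. They form a prefix of the chain, and for each of them $t\in S_\mu$. Binary search finds the least $\theta$ whose cut contains $t$, in $O(\log2f)$ time. This is an upper bound on $M(t)$. If $t$ is active, the stored cut of capacity $M(t)$ is in the prefix and contains $t$, so the bound is exact.

### 8.3 Putting It All Together

*Proof of Theorem 1.1.* Let $e=\{u,v\}$. Sections 8.1 and 8.2 handle weak edges, so assume that $e$ is not weak. A destination $t$ can be affected only if some $f$-near cut $X$ for $t$ separates $u$ from $v$.

If $t$ is light, then $c(X)<\Lambda+f$, which is impossible. Suppose instead that an endpoint, say $u$, is light. A least-capacity cut $Z$ containing $u$ also contains $v$, since $e$ is not weak. Then $X\cap Z$ separates $u$ from $v$, and (2) gives $c(X\cap Z)<\Lambda+f$, again impossible. In these cases the value does not change.

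Otherwise $t$ is a terminal for one of the two threshold sequences, and each endpoint is heavy or equals $s$. By Lemma 6.1, compute $z_u=g(u,t)$, putting $z_u=\infty$ if $u=s$ or $t\notin R(u)$. Compute $z_v$ likewise.

- If both are infinite, then $C(t;u,v)\ge g(t)+f$ and the value does not change.
- If $z_u<z_v$, then $v\notin Z_t(u)$, so $C(t;u,v)=z_u$. The case $z_v<z_u$ is symmetric.
- If $z_u=z_v<\infty$, then for $1\le k\le f$ we have $C(t;u,v)\ge z_u+k$ exactly when $u,v$ are $k$-tied at $t$. Comparing representatives and searching over $k$ gives $\min\{C(t;u,v),z_u+f\}$.

In each case this determines (1). For one destination we use the single-terminal bounds of Lemmas 6.1 and 7.1, with binary search on $k$. For all destinations we use their batch versions, with every $k\le f$. All components take $O(nf)$ words. The reduction to powers of two in Section 3 completes the proof. ∎

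## A Lower Bounds

*Proof of Theorem 1.2.* Take vertices $s,t_0,\dots,t_N,x_1,\dots,x_N$. If $n$ is odd, attach one more vertex to $s$ by a unit edge. Form the path $t_0,t_1,\dots,t_N,s$, and give the edge after $t_j$ capacity $(j+1)B$, where $B=2fN+1$.

For each $i$, choose nonnegative integers $a_{i1},\dots,a_{iN}$ with sum $h$. Join $x_i$ to $s$ with capacity $f$, to $t_0$ with capacity $f-h$, and to each $t_j$, $j\ge1$, with capacity $a_{ij}$. Omit edges of capacity zero. There are $\binom{N+h-1}{h}^N$ such graphs, each with $W=O(n^3f)$.

The edges at the vertices $x_i$ have total capacity below $B$. So every $s,t_j$-mincut meets the path in exactly $\{t_0,\dots,t_j\}$, both before and after a failure of $\{x_i,s\}$.

Put $b_{ij}=\sum_{\ell>j}a_{i\ell}$. The vertex $x_i$ contributes $f-b_{ij}$ when it is outside the cut, and $f+b_{ij}$ when it is inside. The failure $(\{x_i,s\},\Delta)$ lowers only the second quantity. Hence the mincut value decreases exactly when $\Delta>2b_{ij}$.

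The queries $\Delta=1,3,\dots,2h-1\le f$ therefore determine every $b_{ij}\in\{0,\dots,h\}$, and so every $a_{ij}$. Distinct graphs in the family need distinct memory contents, which gives the bound. ∎
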